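\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}

\title[Stable shrinkers with a static Killing field]{Topology of stable
shrinking gradient Ricci solitons with a static Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete, simply connected, linearly stable shrinking gradient
Ricci soliton of dimension four with bounded Ricci curvature and a
hypersurface-orthogonal Killing field is diffeomorphic to the complement of a
finite set in $S^4$. This follows from a criterion valid in all dimensions and
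without symmetry: a stable shrinker with bounded Ricci curvature which carries
a nonzero decomposable harmonic two-form is covered by $S^2\times\RR^{n-2}$.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{shrinker} is a connected Riemannian manifold $(M^n,g)$ together with a
function $f$ such that
\begin{equation}\label{eq:shrinker}
 \Rc+\nabla\nabla f=\frac g2,\qquad R+|\nabla f|^2=f.
\end{equation}
\emph{Throughout this paper, shrinkers are assumed to be complete and to have
bounded Ricci curvature.} This class contains the compact shrinkers and those
which are asymptotic to cones or cylinders.

Shrinkers model the singularities of the Ricci flow, and a basic problem is to
classify them in dimension four. An asymptotically conical end is determined by
its cone \cite{KW1}, and a shrinker asymptotic to a K\"ahler cone is K\"ahler
\cite{K}. In dimension four, the only such K\"ahler shrinkers are the Gaussian
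soliton and the blowdown soliton of \cite{FIK}; see \cite{CDS}. Outside the
K\"ahler class one cannot expect a short list. For instance, Ozuch \cite{O2} has
found positive Einstein metrics on infinitely many of the manifolds
$\#_k(S^2\times S^2)$. For the study of generic singularities, however, it should
be enough to know the shrinkers which are \emph{linearly stable}, that is, those
at which the second variation of Perelman's $\nu$-entropy is nonpositive
\cite{CHI}. (We recall the formula in Section \ref{sec:var}.)

For the mean curvature flow, the corresponding classification is due to Colding
and Minicozzi \cite{CM}. For the Ricci flow it is open. Naff and Ozuch
\cite[Questions 1 and 2]{NO2}, following Hamilton in the compact case, ask
whether the sphere, the round cylinders, and the blowdown soliton are the only
stable simply connected singularity models among four-dimensional shrinkers. We
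consider this question for shrinkers with a single symmetry of the following
kind.

\begin{definition*}
A Killing field $K\not\equiv0$ is \emph{static} if
$K^\flat\wedge dK^\flat=0$. Its zero set is its \emph{axis}.
\end{definition*}

In dimension four, a shrinker with a static Killing field may still depend on
three variables. The condition places no bound on the topology, since Ozuch's
metrics on $\#_k(S^2\times S^2)$ are static. For stable shrinkers the situation
is quite different.

\begin{theorem}\label{thm:main}
Let $(M^n,g,f)$ be a linearly stable shrinker with a static Killing field $K$.
Suppose that $M$ is not covered by the cylinder $S^2\times\RR^{n-2}$, which is
automatic if $M$ is simply connected and $n\geq3$.
\begin{enumerate}
\item The axis of $K$ has at most one component.
\item If $n=4$, then $H^2(M;\RR)=0$.
\item If $n=4$ and $M$ is simply connected, then $M$ is diffeomorphic to the
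complement of a finite set in $S^4$. In particular, $M$ is diffeomorphic to
$S^4$ if it is compact, and to $\RR^4$ if it has one end.
\end{enumerate}
\end{theorem}

The word ``static'' cannot be omitted: the blowdown soliton is $U(2)$-invariant
and linearly stable \cite{NO1}, and has $b_2=1$. Theorem \ref{thm:main} falls
short of a full answer to the questions above, even in the static class. It
determines the manifold up to the number of ends, but it does not identify the
metric.

We deduce Theorem \ref{thm:main} from a statement which involves no symmetry.
Let $\delta_f$ be the formal adjoint of $d$ for the measure $e^{-f}dV$. We call
a form $\alpha$ \emph{harmonic} if $\alpha\in L^2(e^{-f}dV)$, $d\alpha=0$, and
$\delta_f\alpha=0$. A two-form is \emph{decomposable} if $\alpha\wedge\alpha=0$.

\begin{theorem}\label{thm:forms}
If a linearly stable shrinker $(M^n,g,f)$ carries a nonzero decomposable
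harmonic two-form, then its universal cover is the cylinder
$S^2\times\RR^{n-2}$.
\end{theorem}

The same method applies to warped products over an arbitrary base.

\begin{theorem}\label{thm:warped}
Let $(M,g,f)$ be a shrinker with $M=B\times N$ and $g=g_B+b^2g_N$, where $b>0$
and $f$ are functions on $B$. If $\dim B\geq1$ and $2\leq\dim N\leq4$, then
$(M,g,f)$ is linearly unstable.
\end{theorem}

Harmonic two-forms have been used before to produce unstable directions. On a
K\"ahler shrinker one composes a harmonic $(1,1)$-form with the complex
structure \cite{CHI,HM,NO2}. On an Einstein four-manifold one composes a
self-dual form with an anti-self-dual one \cite{BO}. The results closest to
Theorems \ref{thm:main} and \ref{thm:forms} are those of Ozuch. He proved that
nonflat static Ricci-flat four-manifolds are unstable \cite{O1}, and he
destabilized his metrics on $\#_k(S^2\times S^2)$ with a pair of harmonic forms
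satisfying $|\omega_+|=|\omega_-|$ \cite[Proposition 6.3]{O2}; this is the
condition that $\omega_++\omega_-$ be decomposable. Compact Einstein warped
products of low dimension were shown to be unstable in \cite{BHM}, following
\cite{GHP}.

For a shrinker which is neither K\"ahler nor Einstein there are two additional
difficulties. The natural test tensors are not divergence-free, and their
components along $\Rc$, which represents a trivial instability, are unknown. We
deal with both by a lower bound for the second variation (Proposition
\ref{prop:lower}). It shows that, on a stable shrinker, a tensor whose Rayleigh
quotient is as large as that of $\Rc$ must be a multiple of $\Rc$. We then
observe that the \emph{modulus} $\sqrt{-\alpha^2}$ of a decomposable harmonic
two-form has exactly this Rayleigh quotient. The strategy is modeled on
\cite{CM}, with $\Rc$ and $\sqrt{-\alpha^2}$ in the roles of the mean curvature
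and the norm of the second fundamental form.

We prove the lower bound in Section \ref{sec:var} and Theorem \ref{thm:forms} in
Section \ref{sec:forms}. Section \ref{sec:static} contains the proof of Theorem
\ref{thm:main} and a version of it in which the symmetry is imposed only on the
asymptotic cone. We prove Theorem \ref{thm:warped} in Section \ref{sec:warped}.

\section{A lower bound for the second variation}\label{sec:var}

\subsection{Preliminaries}
All integrals, inner products $(\cdot,\cdot)$, and norms $\|\cdot\|$ are taken
with respect to the probability measure proportional to $e^{-f}dV$. For a
symmetric two-tensor $h$, which we identify with an endomorphism of $TM$, we
write
\[
 \Delta_fh=\Delta h-\nabla_{\nabla f}h,\quad
 \dv_fh=\dv h-h(\nabla f),\quad Lh=\Delta_fh+2\Rm(h).
\]
Here $\Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign for which $\Rm(g)=\Rc$.

We use the following standard facts. The function $f$ is proper and grows
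quadratically, and $M$ has polynomial volume growth \cite{CZo}. Thus tensors of
polynomial growth lie in every $L^p$ with $p<\infty$. We have $R>0$ unless $M$
is the Gaussian soliton $\RR^n$ \cite{Ch,PRS}. The identities
\begin{equation}\label{eq:ids}
 \nabla R=2\Rc(\nabla f),\qquad \dv_f\Rc=0,\qquad L\Rc=\Rc
\end{equation}
hold on every shrinker. If $u$ is smooth and $\nabla u,\Delta_fu\in L^2$, the
Bochner formula gives
\begin{equation}\label{eq:bochner}
 \|\nabla\nabla u\|^2+\tfrac12\|\nabla u\|^2=\|\Delta_fu\|^2.
\end{equation}
Finally, $-\Delta_f$ has discrete spectrum on functions \cite{ChZ}. Let
$\{u_i\}$ be a maximal orthonormal set of eigenfunctions with eigenvalues
$\lambda_i>1/2$. By \eqref{eq:bochner}, the remaining eigenfunctions have
vanishing Hessian.

We fix cutoff functions $\eta_j=\eta(f/j)$, where $\eta$ is smooth,
$0\le\eta\le1$, $\eta=1$ on $[0,1]$, and $\eta=0$ on $[2,\infty)$. These have
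compact support, $\eta_j\to1$ pointwise, and $\sup|\nabla\eta_j|\to0$.

\subsection{The second variation}
Let $h^\circ$ denote the $L^2$-orthogonal projection of $h$ onto the complement
of $\RR\cdot\Rc$. Up to a positive factor, the second variation of the
$\nu$-entropy in the direction of a compactly supported $h$ is
\begin{equation}\label{eq:Q}
\begin{split}
 Q(h)={}&\int\big(-|\nabla h|^2+2\langle\Rm(h),h\rangle\big)+2\|\dv_fh\|^2\\
 &-\sum_i\frac{(h,\nabla\nabla u_i)^2}{\lambda_i-1/2}-\|h-h^\circ\|^2.
\end{split}
\end{equation}
This is the formula of \cite{CHI,CZu}, with the solution $v$ of
$\Delta_fv+v/2=\dv_f\dv_fh$ expanded in eigenfunctions. The shrinker is
\emph{linearly stable} if $Q(h)\leq0$ for all smooth compactly supported $h$.

Put $d_i=(h,\nabla\nabla u_i)=-(\dv_fh,\nabla u_i)$. The vector fields
$\lambda_i^{-1/2}\nabla u_i$ are orthonormal, so
\begin{equation}\label{eq:bessel}
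 \sum_i\frac{d_i^2}{\lambda_i}\leq\|\dv_fh\|^2.
\end{equation}
In particular, the sum in \eqref{eq:Q} is at most $C\|\dv_fh\|^2$. By
approximation, on a stable shrinker we also have $Q(h)\leq0$ for compactly
supported Lipschitz $h$. For such $h$ define
\[
 D(h)=\int\big(-|\nabla h|^2+2\langle\Rm(h),h\rangle-|h|^2\big),
\]
the quadratic form of $L-1$.

\begin{proposition}\label{prop:lower}
On any shrinker, and for any compactly supported Lipschitz $h$,
\[
 Q(h)\geq D(h)+\|\dv_fh\|^2+\tfrac12\|h^\circ\|^2.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:bochner} and polarization, the tensors
$(\lambda_i(\lambda_i-1/2))^{-1/2}\nabla\nabla u_i$ are orthonormal. They are
orthogonal to $\Rc$ because $\dv_f\Rc=0$. Hence
$d_i=(h^\circ,\nabla\nabla u_i)$ and
\[
 \sum_i\frac{d_i^2}{\lambda_i(\lambda_i-1/2)}\leq\|h^\circ\|^2.
\]
Combining this with \eqref{eq:bessel} and the identity
\[
 \frac1{\lambda-1/2}=\frac1\lambda+\frac1{2\lambda(\lambda-1/2)},
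\]
we see that the sum in \eqref{eq:Q} is at most
$\|\dv_fh\|^2+\frac12\|h^\circ\|^2$. The claim follows, since
$\|h-h^\circ\|^2=\|h\|^2-\|h^\circ\|^2$.
\end{proof}

\begin{lemma}\label{lem:multiple}
Let $(M,g,f)$ be linearly stable, and let $k\in L^2$ be a locally Lipschitz
symmetric two-tensor such that
\[
 \liminf_{j\to\infty}\big(D(\eta_jk)+\|\dv_f(\eta_jk)\|^2\big)\geq0.
\]
Then $k$ is a constant multiple of $\Rc$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:lower} to $\eta_jk$. Since $Q(\eta_jk)\leq0$ and
$(\eta_jk)^\circ\to k^\circ$ in $L^2$, we obtain $k^\circ=0$.
\end{proof}

We will also need the following familiar observation. It shows that the round
cylinders themselves are not stable in the sense used here, although they are
often counted among the stable models.

\begin{lemma}\label{lem:line}
A linearly stable shrinker other than the Gaussian does not split off a line,
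and each of its Killing fields $K$ satisfies $Kf=0$.
\end{lemma}
\begin{proof}
Suppose $M=M'\times\RR$. We may choose the coordinate $t$ on $\RR$ so that
$f=f'+t^2/4$ with $f'$ a function on $M'$. By \eqref{eq:ids}, $k=t\Rc$ satisfies
$Lk=k/2$ and $\dv_fk=0$, and $(k,\Rc)=0$ by parity. Thus
\[
 (L(\eta_jk),\eta_jk)=\int\big(\tfrac12\eta_j^2-|\nabla\eta_j|^2\big)|k|^2,
 \qquad \dv_f(\eta_jk)=k(\nabla\eta_j).
\]
So $Q(\eta_jk)\to\frac12\|k\|^2>0$, a contradiction.

If $K$ is a Killing field, the Lie derivative of \eqref{eq:shrinker} gives
$\nabla\nabla(Kf)=0$. As $M$ does not split off a line, $Kf$ is constant. It
vanishes where $f$ attains its minimum.
\end{proof}

\section{Decomposable harmonic two-forms}\label{sec:forms}

\subsection{The modulus of a two-form}
We norm two-forms so that $|e^1\wedge e^2|=1$ for orthonormal $e^1,e^2$. Let
$\beta$ be a smooth decomposable two-form. Where $\beta\neq0$, we may write
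$\beta=a\xi$, with $a=|\beta|$ and $\xi$ the unit area form of a two-plane field
$E$. Let $P$ be the orthogonal projection onto $E$. We define the
\emph{modulus} of $\beta$ by $k_\beta=aP$ where $\beta\neq0$, and $k_\beta=0$
elsewhere.

\begin{lemma}\label{lem:modulus}
The tensor $k_\beta$ is locally Lipschitz. If $\beta$ has compact support, then
\[
 D(k_\beta)=-2\big(\|d\beta\|^2+\|\delta_f\beta\|^2\big).
\]
\end{lemma}
\begin{proof}
On $\{a>0\}$, take a local orthonormal frame with $e_1,e_2\in E$. Then
\[
 |\nabla P|^2=2\sum_{i\leq2<l}|\langle\nabla e_i,e_l\rangle|^2=2|\nabla\xi|^2.
\]
Since $|P|^2=2$, it follows that
\begin{equation}\label{eq:pointwise}
 |k_\beta|^2=2a^2,\quad|\nabla k_\beta|^2=2|\nabla\beta|^2,\quad
 \langle\Rm(k_\beta),k_\beta\rangle=2\sigma a^2,
\end{equation}
where $\sigma$ is the sectional curvature of $E$. So $k_\beta$ is continuous,
and its gradient on $\{a>0\}$ is bounded on bounded sets. Hence it is locally
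Lipschitz. Both $\nabla\beta$ and $\nabla k_\beta$ vanish almost everywhere on
$\{a=0\}$, so \eqref{eq:pointwise} holds almost everywhere on $M$.

Since $\Rc+\nabla\nabla f=g/2$, the weighted Weitzenb\"ock formula reads
\[
 \big((d\delta_f+\delta_fd)\beta\big)_{ij}
 =-\Delta_f\beta_{ij}+\beta_{ij}-R_{ijkl}\beta_{kl}.
\]
Therefore
\[
 \|d\beta\|^2+\|\delta_f\beta\|^2=\int\big(|\nabla\beta|^2+a^2-2\sigma a^2\big),
\]
and by \eqref{eq:pointwise} the right side equals $-D(k_\beta)/2$.
\end{proof}

\subsection{Shrinkers whose Ricci tensor has rank two}
The next proposition handles the case in which the modulus is a multiple of
$\Rc$.

\begin{proposition}\label{prop:rank}
Let $(M,g,f)$ be a shrinker with $R>0$ and $\Rc=\frac R2P$, where $P$ is the
orthogonal projection onto a two-plane field $E$. If $E$ and $F=E^\perp$ are
integrable, then the universal cover of $M$ is $S^2\times\RR^{n-2}$.
\end{proposition}
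\begin{proof}
Put $\rho=f-\log R$ and $q=(n-2)/2$. By the first identity in \eqref{eq:ids},
\[
 X:=\nabla\log R=P\nabla f,\qquad Z:=\nabla\rho=(\Id-P)\nabla f.
\]
In particular, $\nabla R\in E$, so the contracted Bianchi identity gives
$\dv P=0$. Hence
\[
 \Delta\rho=\langle\Id-P,\nabla\nabla f\rangle=q,\qquad
 \Delta\log R=\langle P,\nabla\nabla f\rangle=1-R.
\]
Also $\langle P,\nabla\nabla\rho\rangle=\dv(PZ)=0$. Thus
\begin{equation}\label{eq:laplacians}
 \Delta_f\rho=q-|Z|^2,\quad\Delta_f\log R=1-R-|X|^2,\quad
 \langle\Id-P,\nabla\nabla\rho\rangle=q.
\end{equation}
We have $|X|^2+|Z|^2\leq f$. By \eqref{eq:bochner}, the Hessians of $\rho$ and
$\log R$ lie in $L^2$, which justifies the integrations by parts below.

We first show that
\begin{equation}\label{eq:hess}
 \nabla\nabla\rho=\tfrac12(\Id-P).
\end{equation}
The functions $\Delta_f\rho$, $R\Delta_f\rho$, and $\Delta_f\log R$ have integral
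zero, the second because $\langle\nabla R,Z\rangle=0$. So
\begin{equation}\label{eq:moments}
 \int|Z|^2=q,\qquad\int R|Z|^2=q\int R,\qquad\int\big(|X|^2+R-1\big)=0.
\end{equation}
Let $I=\int X(|Z|^2)$. Since $X(|Z|^2)+Z(|X|^2)=2\nabla\nabla f(X,Z)=0$, we can
integrate by parts in two ways to find
\[
 I=\int|Z|^2\big(|X|^2+R-1\big),\qquad I=\int|X|^2\big(q-|Z|^2\big).
\]
Adding these and using \eqref{eq:moments} gives $2I=q\int(|X|^2+R-1)=0$.

Next, differentiating $\langle X,Z\rangle=0$ along $Z$ gives
$2\langle\nabla_ZX,Z\rangle=-X(|Z|^2)$. Hence
\[
 Z(|Z|^2)=2\nabla\nabla f(Z,Z)-2\langle\nabla_ZX,Z\rangle=|Z|^2+X(|Z|^2),
\]
and so
\[
 \|\Delta_f\rho\|^2=-\int Z(\Delta_f\rho)=\int Z(|Z|^2)=q+I=q.
\]
By \eqref{eq:bochner}, $\|\nabla\nabla\rho\|^2=q/2$. With the last identity in
\eqref{eq:laplacians}, this yields
\[
 \big\|\nabla\nabla\rho-\tfrac12(\Id-P)\big\|^2=\tfrac q2-q+\tfrac q2=0,
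\]
which is \eqref{eq:hess}.

We now show that $P$ is parallel. For any vector $V$, the endomorphism
$\nabla_VP$ is symmetric and interchanges $E$ and $F$, so it vanishes as soon as
it annihilates $F$. Differentiating $PZ=0$ and using \eqref{eq:hess}, we obtain
\begin{equation}\label{eq:PZ}
 (\nabla_VP)Z=0\quad\text{for all }V.
\end{equation}
Differentiating \eqref{eq:PZ} at a zero of $Z$ gives $(\nabla_VP)(\Id-P)=0$.
Hence $\nabla P=0$ at every zero of $Z$.

Since $F$ is integrable, $(\nabla_ZP)V=(\nabla_VP)Z=0$ for $V\in F$, so
$\nabla_ZP=0$. As $\nabla Z$ commutes with $P$, we have $\mathcal L_ZP=0$. The
field $Z$ grows at most linearly, so it generates a global flow $\psi_s$. This
flow preserves $E$ and $F$, and by \eqref{eq:hess},
\[
 \psi_s^*g=g|_E+e^sg|_F,\qquad|Z|\circ\psi_s=e^{s/2}|Z|.
\]
Let $A_E$ and $A_F$ be the second fundamental forms of the leaves of $E$ and
$F$. Then $|\nabla P|^2=2|A_E|^2+2|A_F|^2$, and the formula for $\psi_s^*g$
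shows that
\[
 |A_E|^2\circ\psi_s=e^{-s}|A_E|^2,\qquad|A_F|^2\circ\psi_s=|A_F|^2.
\]
Thus $|\nabla P|(x)\leq|\nabla P|(\psi_s(x))$ for $s\leq0$. The curve
$\psi_s(x)$, $s\leq0$, has finite length and converges to a zero of $Z$ as
$s\to-\infty$. Therefore $\nabla P(x)=0$.

By the de Rham theorem, the universal cover of $M$ is the product of a nonflat
two-dimensional shrinker and a Ricci-flat shrinker. The first is the round
sphere and the second is Euclidean.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}
Let $\alpha\neq0$ be decomposable and harmonic, and put $k=k_\alpha\in L^2$.
Then $\eta_jk$ is the modulus of $\eta_j\alpha$, so Lemma \ref{lem:modulus}
gives
\[
 D(\eta_jk)=-2\int\big(|d\eta_j\wedge\alpha|^2+|\iota_{\nabla\eta_j}\alpha|^2\big)
 =-2\int|\nabla\eta_j|^2|\alpha|^2\longrightarrow0.
\]
By Lemma \ref{lem:multiple}, $k=c\Rc$ for a constant $c$. Since $k\neq0$, we
have $c\neq0$ and $M$ is not the Gaussian, so $R>0$. Taking traces gives
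$2|\alpha|=cR$. Hence $\alpha$ vanishes nowhere and $\Rc=\frac R2P$. The
distributions $E^\perp$ and $E$ are the kernels of the closed forms $\alpha$
and, locally, $*(e^{-f}\alpha)$, so both are integrable. Proposition
\ref{prop:rank} now applies.\qed

\section{Shrinkers with a static Killing field}\label{sec:static}

\subsection{Harmonic representatives}
Since $f$ is proper, the isometries of $M$ which preserve $f$ form a compact
group.

\begin{lemma}\label{lem:hodge}
Let $G$ be a compact connected group of isometries of a shrinker which preserve
$f$. Then every class in $H^2(M;\RR)$ has a $G$-invariant harmonic
representative.
\end{lemma}
\begin{proof}
We first find a representative in $L^2$, for which we may assume that $M$ is
noncompact. As $R$ is bounded, there is $c>0$ with $|\nabla f|^2\geq f/2$ on
$\{f\geq c\}$. The flow of $\nabla f/|\nabla f|^2$ identifies this set with
$\{f=c\}\times[c,\infty)$, and there
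\[
 g=|\nabla f|^{-2}dt^2+g_t,\qquad
 |\partial_tg_t|\leq\frac{2|\nabla\nabla f|}{|\nabla f|^2}\leq\frac Ct.
\]
Let $\pi:M\to M$ be the identity on $\{f\leq c\}$ and be given elsewhere by
$(y,t)\mapsto(y,\chi(t))$. Here $\chi$ is smooth and nondecreasing, equal to $t$
near $c$, and eventually constant. Then $\pi$ is homotopic to the identity, has
compact image, and $|d\pi|$ grows at most polynomially. Pull back any
representative of the class by $\pi$ and average over $G$. This gives an
invariant representative $\alpha_1\in L^2$.

Let $\alpha$ be the projection of $\alpha_1$ onto the orthogonal complement in
$L^2$ of $d\Omega^1_c(M)$. It is invariant, weakly closed, and weakly
$\delta_f$-closed, hence smooth and harmonic. The form $\alpha_1-\alpha$ is an
$L^2$-limit of exact forms. It therefore pairs to zero with every compactly
supported closed $(n-2)$-form with values in the orientation bundle, and is
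exact by Poincar\'e duality.
\end{proof}

Let $K$ be a static Killing field with axis $A$. Each component of $A$ is a
totally geodesic submanifold of codimension at least two. On $M\setminus A$, put
$\vartheta=K^\flat/|K|^2$. The identities $K^\flat\wedge dK^\flat=0$ and
$\iota_KdK^\flat=-d|K|^2$ give $dK^\flat=d\log|K|^2\wedge K^\flat$, that is,
$d\vartheta=0$.

\begin{lemma}\label{lem:split}
Suppose $Kf=0$, and let $\alpha$ be a harmonic two-form with
$\mathcal L_K\alpha=0$. Then $\alpha'=\vartheta\wedge\iota_K\alpha$ extends to a
smooth decomposable harmonic two-form on $M$.
\end{lemma}
\begin{proof}
Near a point of $M\setminus A$ there are coordinates in which
$K=\partial_\theta$, $\vartheta=d\theta$, and $g=|K|^2d\theta^2+\bar g$. The
function $f$ and the coefficients of $g$ and $\alpha$ do not depend on $\theta$.
The reflection $\theta\mapsto-\theta$ preserves $g$ and $f$, and pulls $\alpha$
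back to $\alpha-2\alpha'$. Hence $d\alpha'=0$ and $\delta_f\alpha'=0$ on
$M\setminus A$.

Since $|\alpha'|\leq|\alpha|$, the form $\alpha'$ is in $L^2$ and is locally
bounded on $M$. As $A$ has codimension at least two, there are cutoff functions
which vanish near $A$, tend to $1$ off $A$, and have gradients tending to zero
in $L^1_{\mathrm{loc}}$. So both equations hold weakly on $M$, and $\alpha'$ is
smooth by elliptic regularity. It is decomposable by construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The assertions are clear for the Gaussian, so we exclude it. By Lemma
\ref{lem:line}, $M$ does not split off a line, which justifies the remark on
cylinders in the statement. The same lemma gives $Kf=0$, so the closure $G$ of
the flow of $K$ is a torus of isometries preserving $f$. It fixes $A$ pointwise.
By Lemma \ref{lem:split} and Theorem \ref{thm:forms},
\begin{equation}\label{eq:horizontal}
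 \iota_K\alpha=0\quad\text{for every $G$-invariant harmonic two-form }\alpha.
\end{equation}

(1) Suppose $A$ is the disjoint union of nonempty closed sets $A_0$ and $A_1$.
Choose a smooth $G$-invariant function $\mu$ equal to $0$ near $A_0$ and to $1$
near $A_1$. Then $\vartheta\wedge d\mu$ is a smooth closed invariant form on
$M$. By Lemma \ref{lem:hodge}, there is an invariant harmonic form
$\alpha=\vartheta\wedge d\mu+d\gamma$. After averaging, we may take $\gamma$ to
be invariant. By \eqref{eq:horizontal},
\[
 0=\iota_K\alpha=d\big(\mu-\gamma(K)\big).
\]
This is impossible, because $\mu-\gamma(K)$ equals $0$ on $A_0$ and $1$ on
$A_1$.

(2) Let $n=4$, and let $\alpha$ be an invariant harmonic two-form. By
\eqref{eq:horizontal}, $\alpha$ is degenerate on the dense set $M\setminus A$,
so $\alpha\wedge\alpha=0$. Theorem \ref{thm:forms} gives $\alpha=0$. By Lemma
\ref{lem:hodge}, $H^2(M;\RR)=0$.

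(3) Suppose also that $M$ is simply connected. Then $A\neq\emptyset$. Otherwise
$\vartheta=d\theta$ for a function $\theta$ on $M$ with $K\theta=1$, whereas the
orbits of $K$ lie in the compact level sets of $f$.

Differentiating $K^\flat\wedge dK^\flat=0$ at a point of $A$ gives
$dK^\flat\wedge dK^\flat=0$ there. So the flow of $K$ acts on the tangent space
at that point by rotating a single two-plane. An isometry is determined by its
one-jet, so the flow is periodic. We rescale $K$ to make its period $2\pi$. By
(1), $A$ is a connected surface, and $\pi_1(M\setminus A)$ is normally generated
by a meridian of $A$, on which $\vartheta$ has period $2\pi$. Thus
$\vartheta=d\theta$ for an equivariant map
$\theta:M\setminus A\to\RR/2\pi\mathbb Z$.

It follows that $Y=M/S^1$ is a three-manifold with boundary $A$, and that
$M\setminus A$ is a trivial principal circle bundle over its interior. The
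closure of $\theta^{-1}(0)$ is a continuous section of $M\to Y$. So $Y$ is a
retract of $M$; in particular, it is simply connected and $H^2(Y;\RR)=0$.

Choose $c$ larger than all critical values of $f$, and let $Y_c$ and $A_c$ be
the parts of $Y$ and $A$ on which $f\leq c$. The field $\nabla f$ is invariant
and tangent to $A$. So $Y$ and $A$ are obtained from $Y_c$ and $A_c$ by attaching
collars along the level $f=c$, which is empty if $M$ is compact. Hence $A_c$ is
connected, and $Y_c$ is a compact simply connected three-manifold with nonempty
boundary and $b_2=0$. Its boundary is therefore a single sphere, and $Y_c$ is a
ball by the Poincar\'e conjecture \cite{P}. The complement of the connected
surface $A_c$ in this sphere is a disjoint union of discs, say $j$ of them.
Thus $Y$ is a closed ball with $j$ boundary points removed.

The same orbit space arises from the circle action on $S^4$ which fixes a great
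$S^2$, once $j$ fixed points are removed. A smooth circle action which is free
outside a fixed set of codimension two is determined, up to equivariant
diffeomorphism, by its orbit space and the principal bundle over the interior
\cite[Chapter VI, \S6]{B}. So $M$ is diffeomorphic to $S^4$ with $j$ points
removed.\qed

\subsection{Symmetry at infinity}
When $M$ has a conical end, it is enough to impose the symmetry on the cone.

\begin{corollary}
Let $(M^4,g,f)$ be a simply connected, linearly stable shrinker which is
asymptotic along some end to the cone over a closed manifold
$(\Sigma,g_\Sigma)$. Suppose that $O(2)$ acts effectively and isometrically on
$\Sigma$, and that some reflection in $O(2)$ fixes a surface pointwise. Then
$\Sigma$ is diffeomorphic to $S^3$, and $M$ to the complement of a finite set in
$S^4$.
\end{corollary}
\begin{proof}
By \cite{KW2}, the action of $O(2)$ on the cone is conjugate, near infinity, to
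an isometric action on the end. Since $M$ is complete, simply connected, and
real-analytic, these isometries extend to $M$ \cite[Chapter VI, \S6]{KN}. Let
$K$ generate the action of $SO(2)$. The reflection reverses $K$ and fixes a
hypersurface $H$ pointwise, so $K$ is normal to $H$. It does not vanish
identically on $H$, so the translates of $H$ foliate an open set orthogonally to
$K$. Thus $K^\flat\wedge dK^\flat=0$ on an open set, and hence everywhere by
analyticity. Theorem \ref{thm:main} now applies. Every end of $M$ is then simply
connected at infinity, so $\Sigma$ is $S^3$ by \cite{P}.
\end{proof}

\section{Warped products}\label{sec:warped}
We now prove Theorem \ref{thm:warped}. Let $m=\dim N$ and $\phi=\log b$, and let
$P$ be the orthogonal projection onto the tangent spaces of the fibers. The
fibers are compact because $f$ is proper. The vertical part of
\eqref{eq:shrinker} says that $\Rc(g_N)=\kappa g_N$ for a constant $\kappa$, and
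that
\[
 \Delta_f\phi=\kappa b^{-2}-\tfrac12.
\]
For a function $u$ on $B$, the standard formulas for warped products give
\begin{gather*}
 |\nabla P|^2=2m|\nabla\phi|^2,\qquad\dv_f(uP)=-mu\nabla\phi,\\
 \langle\Rm(P),P\rangle=m\big(\kappa b^{-2}-(m-1)|\nabla\phi|^2\big).
\end{gather*}
If $u$ has compact support, it follows that
\begin{equation}\label{eq:warp}
\begin{split}
 D(uP)+\|\dv_f(uP)\|^2
 &=m\int\big(-|\nabla u|^2+2u^2\Delta_f\phi-mu^2|\nabla\phi|^2\big)\\
 &=m\int\big(-|\nabla u+2u\nabla\phi|^2+(4-m)u^2|\nabla\phi|^2\big).
\end{split}
\end{equation}

For a vertical unit vector $V$, the quantity
$\langle\nabla f,\nabla\phi\rangle=\nabla\nabla f(V,V)$ is bounded. Integrating
along the flow of $\nabla f/|\nabla f|^2$ gives $|\phi|\leq C\log(2+f)$, so
$k=b^{-2}P$ lies in $L^2$. Take $u=\eta_jb^{-2}$ in \eqref{eq:warp}. Since
$m\leq4$,
\[
 D(\eta_jk)+\|\dv_f(\eta_jk)\|^2\geq-m\int|\nabla\eta_j|^2b^{-4}
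 \longrightarrow0.
\]

Suppose that $M$ is linearly stable. By Lemma \ref{lem:multiple},
$b^{-2}P=c\Rc$, so $c\neq0$ and $M$ is not the Gaussian. Applying $\dv_f$ gives
$\nabla\phi=0$. Thus $M$ is a Riemannian product and $B$ is a Ricci-flat
shrinker, hence Euclidean. This contradicts Lemma \ref{lem:line}.\qed

\end{document}
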